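\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremann}{Theorem}
\renewcommand{\thetheoremann}{\Alph{theoremann}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
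\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\IZ}{I_{\Z_p}}
\newcommand{\bpi}{\overline{\pi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Local compactness and finite generation: a short proof]
{A short proof of the $K(1)$-local duality between local compactness and
finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a localization of the ring of integers of a number field in which
the odd prime $p$ is invertible. Braunling showed that the $K$-theory of
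locally compact $R$-modules, taken modulo real vector spaces, is $K(1)$-locally
the Anderson dual of $K(R)$. We give a short proof. The locally compact side is
computed by injective resolutions, and an infinite set of inverted primes is
treated as a limit of finite ones.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. The category of all modules over a ring has zero
$K$-theory. Over a ring of $S$-integers there are two natural remedies: one can
ask that modules be finitely generated, or equip them with a locally compact
topology. Braunling \cite{Br23} found that the two resulting spectra become
dual after $K(1)$-localization. We give a short proof of his theorem in its
full generality.

\begin{theoremann}[Duality, \cite{Br23}]\label{thmA}
Let $F$ be a number field and $S$ a finite or infinite set of finite places of
$F$ with $\frac1p\in\cO_S$. There is an equivalence
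\[
L_{K(1)}K(\LCA^{\circ}_{\cO_S})\simeq \IZ L_{K(1)}K(\cO_S).
\]
For finite $S$ there is also an equivalence
$L_{K(1)}K(\cO_S)\simeq \IZ L_{K(1)}K(\LCA^{\circ}_{\cO_S})$.
\end{theoremann}

Here $\IZ$ is $p$-adic Anderson duality, $\LCA_{\cO_S}$ is the exact category
of locally compact $\cO_S$-modules, and $\LCA^{\circ}_{\cO_S}$ is its quotient
by the finite-dimensional real vector spaces. Both equivalences are adjoint to
a pairing
\begin{equation}\label{eq:pairing}
L_{K(1)}K(\LCA^{\circ}_{\cO_S})\otimes L_{K(1)}K(\cO_S)\longrightarrow
L_{K(1)}K(\LCA^{\circ}_{\cO_S})\overset{t}{\longrightarrow}\IZ\bS ,
\end{equation}
in which the first map comes from the tensor product of modules and $t$ is a
trace map. We prove this for a class of trace maps that includes the one used
in \cite{Br23}. It follows that the duality interchanges pullback and
pushforward.

The subject goes back to Clausen \cite{Cla13,Cla17}, who introduced the
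$K$-theory of locally compact modules, computed it for $\Z$ by two Eilenberg
swindles, and used the forgetful functor to obtain traces. Blumberg and Mandell
\cite{BM20} lifted Poitou--Tate duality for $\cO_F[\frac1p]$ to $K(1)$-local
$K$-theory. Arndt and Braunling \cite{AB19} computed $K(\LCA_F)$ in terms of the
ad\`eles. The proof of Theorem~\ref{thmA} in \cite{Br23} extends both of these
works to arbitrary $S$. For infinite $S$ it builds a restricted product of
descent spectral sequences, with the help of derived completion and motivic
homotopy theory, and compares it with the cohomology of id\`ele class modules.
Later work treats $p=2$ \cite{Cho25} and, for finite $S$, higher dimensions
\cite{Br25}.

Our argument has three parts.

\begin{enumerate}
\item In \S\ref{sec:lca} we show that $K(\LCA^{\circ}_{\cO_S})$ is the cofiber
of the map from $K(\cO_S)$ to the $K$-theory of finite adelic modules. The
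statement, the filtration of Lemma~\ref{lem:filtration} and the localization
square of Lemma~\ref{lem:square} are as in \cite{AB19,Br23}. The saving comes
from the fact that adelic modules are injective, which was shown over
semisimple $\Q$-algebras in \cite[Thm.~4.15]{BHR21}. It lets a single
semiorthogonal decomposition replace the theory of quasi-adelic modules.

\item In \S\ref{sec:places} we remove the restricted product. By excision, the
cofiber in (1) is also the cofiber of
\[
K(\cO_F[\tfrac1p])\longrightarrow\prod_{v\mid p}K(F_v)\times
\prod_{v\in S,\ v\nmid p}K(\cO_v).
\]
The set $S$ now enters only through an ordinary product, so this spectrum is an
inverse limit over the finite subsets of $S$. That is dual to $K(\cO_S)$ being
a colimit over the same subsets, and it reduces the theorem to finite $S$. The
analogous passage to the limit is familiar in Galois cohomology; compare the
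pro-objects in \cite{Cla26}.

\item In \S\S\ref{sec:trace}--\ref{sec:duality} we deduce the case of finite
$S$ from Artin--Verdier duality. This is the argument of \cite{BM20}, arranged
so that it needs no recollement of sheaves of spectra. It uses only that the
trace is nonzero on one class. Hence no compatible system of traces has to be
constructed.
\end{enumerate}

The deep inputs are Thomason's descent theorem and classical arithmetic
duality, as they are in \cite{BM20,Br23}. We use no result of those two papers,
nor of \cite{AB19,BHR21}. The companion statement of \cite{Br23} about local
and finite fields is a separate result, which we do not discuss.

\section{Setting the stage}

\subsection{Conventions}

All modules lie in a fixed universe. For a ring $R$ we write $\sP(R)$,
$\Mod_{R,fg}$ and $\Mod_R$ for the finitely generated projective, the finitely
generated, and all $R$-modules. For an exact category $\sE$, we let $\Db(\sE)$
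be its bounded derived $\infty$-category and $K(\sE)$ the non-connective
$K$-theory of $\Db(\sE)$.

The functor $K$ sends Verdier sequences to fiber sequences, commutes with
filtered colimits and is lax symmetric monoidal \cite{BGT13,BGT14}. In
particular $R$-linear exact functors induce maps of $K(R)$-modules. It vanishes
on exact categories with exact countable sums or products (the Eilenberg
swindle), and it commutes with arbitrary products of exact categories
\cite{Car95,KW20}. We also use the following criterion.

\begin{theorem}[Schlichting {\cite[Props.~1.16, 2.6]{Sch04}}]\label{thm:schl}
Let $\sB$ be an idempotent complete full subcategory of an exact category
$\sE$, closed under extensions, admissible subobjects and admissible quotients.
Assume the following for all $B\in\sB$ and $X\in\sE$.
\begin{enumerate}
\item Each map $B\to X$ factors through an admissible subobject of $X$ lying in
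$\sB$.
\item Each admissible epic $X\twoheadrightarrow B$ restricts to an admissible
epic on some admissible subobject of $X$ lying in $\sB$.
\end{enumerate}
Then the quotient exact category $\sE/\sB$ exists, and
$K(\sB)\to K(\sE)\to K(\sE/\sB)$ is a fiber sequence.
\end{theorem}

We abbreviate $L:=L_{K(1)}$. We have $(LX)/p\simeq X\otimes\bS/p[v_1^{-1}]$
\cite[\S4]{Bou79}. So $X\mapsto (LX)/p$ preserves filtered colimits, and $LX=0$
if $X/p$ is bounded above. Put $\bpi_nX:=\pi_n(X/p)$. As $p$ is odd, $\bS/p$
has a unital, homotopy commutative product, so pairings of spectra induce
pairings on $\bpi_*$.

Write $G^*:=\Hom(G,\Q/\Z)$, and let $I$ be the Brown--Comenetz spectrum, so
that $[X,I]=(\pi_0X)^*$. The Anderson dual is the $p$-complete spectrum
\[
\IZ X:=\map(X/p^{\infty},I)=\map(X,\IZ\bS).
\]
Thus a map $t\colon Z\to\IZ\bS$ is the same as a character of
$\pi_0(Z/p^{\infty})$. We denote by $\bar t$ the induced character of
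$\bpi_0Z$.

\begin{lemma}\label{lem:modp}
Let $X\otimes Y\to Z\overset{t}{\to}\IZ\bS$ be maps of spectra, with $X$
$p$-complete. The adjoint $X\to\IZ Y$ is an equivalence if the maps
\[
\bpi_nX\longrightarrow(\bpi_{-n}Y)^*,\qquad x\longmapsto\bar t(x\cdot -),
\]
are bijective for all $n$.
\end{lemma}

\begin{proof}
It suffices to check the adjoint modulo $p$. Since $\bS/p$ is finite and
$\map(\bS/p,\bS/p^{\infty})\simeq\bS/p$, we have
$(\IZ Y)/p\simeq\map(Y/p,I)$. The reduced adjoint corresponds to
\[
X/p\otimes Y/p\longrightarrow Z\otimes\bS/p\otimes\bS/p
\overset{1\otimes e}{\longrightarrow}Z/p^{\infty}\overset{t}{\longrightarrow}I,
\]
where $e\colon\bS/p\otimes\bS/p\to\bS/p^{\infty}$ is evaluation. The source of
$e$ has cells in dimensions $0$, $1$, $2$, and the target has
$\pi_1=\pi_2=0$. So $e$ is determined by its effect on $\pi_0$, and is
therefore the product followed by $\bS/p\to\bS/p^{\infty}$.
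\end{proof}

\subsection{Setup}

Let $F$ and $S$ be as in Theorem~\ref{thmA}. Then $S$ contains the set $S_p$ of
places above $p$. The letter $T$ always denotes a \emph{finite} set with
$S_p\subseteq T\subseteq S$. Put
\[
\cO:=\cO_F,\qquad R:=\cO_S,\qquad\Delta:=\cO\cap R^{\times},\qquad
F_{\infty}:=F\otimes_{\Q}\R .
\]
For a finite place $v$ we have the prime ideal $\fp_v$ and the completions
$\cO_v\subset F_v$. By finiteness of the class group, each $\fp_v$ with
$v\in S$ has a positive power generated by an element of $\Delta$. Hence
$R=\Delta^{-1}\cO$ and $\lim_{s\in\Delta}\cO/s=\prod_{v\in S}\cO_v$.

The objects of $\LCA_R$ are locally compact Hausdorff abelian groups on which
$R$ acts by continuous endomorphisms. The admissible monics are the closed
embeddings and the admissible epics are the open surjections. Pontryagin
duality is an exact anti-equivalence of $\LCA_R$ that interchanges discrete and
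compact modules.

A \emph{vector module} is an object whose underlying topological group is some
$\R^n$. Continuous additive maps between such groups are $\R$-linear, so the
vector modules form a category $\sV\simeq\sP(F_{\infty})$. They are injective
by Proposition~\ref{prop:inj} below, so $\Db(\sV)\to\Db(\LCA_R)$ is fully
faithful. As in \cite[\S6]{Br23}, the derived category of $\LCA^{\circ}_R$ is
the Verdier quotient $\Db(\LCA_R)/\Db(\sV)$, and therefore
\begin{equation}\label{eq:circ}
K(\LCA^{\circ}_R)=\cofib\bigl(K(\sV)\to K(\LCA_R)\bigr).
\end{equation}
Appendix~\ref{app} checks that one gets the same category by forming the
quotient among exact categories first.

\section{Computations on the locally compact side}\label{sec:lca}

\subsection{Adelic modules}

\begin{definition}
A \emph{lattice} is a compact $\cO$-module $\Lambda=\prod_{v\in S}\Lambda_v$,
where each $\Lambda_v$ is a free $\cO_v$-module of finite rank. The ranks need
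not be bounded. Put $\Lambda_R:=R\otimes_{\cO}\Lambda$, topologized so that
$\Lambda$ is open. An object of $\LCA_R$ is \emph{finite adelic} if it is
isomorphic to some $\Lambda_R$. It is \emph{adelic} if it is the sum of a
vector module and a finite adelic module. We write $\sA_f\subset\sA$ for the
two full subcategories.
\end{definition}

The module $\Lambda_R$ is the restricted product of the spaces
$F_v\otimes\Lambda_v$ with respect to the $\Lambda_v$. In particular, adelic
modules are $F$-vector spaces. The subgroups $s\Lambda$ with $s\in\Delta$ form
a basis of neighbourhoods of zero in $\Lambda_R$.

The lattice $\prod_{v\in S}\cO_v$ gives the ring $\bA_f$ of finite
$S$-ad\`eles. It is classical that $R$ is discrete in
$\bA:=F_{\infty}\times\bA_f$, with compact quotient.

\begin{lemma}\label{lem:adelic}\leavevmode
\begin{enumerate}
\item We have $\sA\simeq\sV\times\sA_f$ and
$\displaystyle\sA_f\simeq\colim_T\Bigl(\prod_{v\in T}\sP(F_v)\times
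\prod_{v\in S\setminus T}\sP(\cO_v)\Bigr)$.
\item All maps from a compact module to an adelic one vanish. So do all maps
from an adelic module to a discrete one.
\item Every closed embedding between adelic modules has a retraction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vector module is connected and has no nonzero compact subgroup, whereas
$\Lambda_R$ is totally disconnected and a union of compact subgroups. So there
are no nonzero maps between them in either direction. A map
$\Lambda_R\to\Lambda'_R$ takes the compact set $\Lambda$ into some
$s^{-1}\Lambda'$. A continuous $\cO$-linear map $\Lambda\to\Lambda'$ is a
product of $\cO_v$-linear maps, since $\cO$ is dense in $\prod_{v\in S}\cO_v$.
Thus
$\Hom(\Lambda_R,\Lambda'_R)=\Delta^{-1}\prod_v\Hom_{\cO_v}(\Lambda_v,\Lambda'_v)$,
which is the Hom-group in the colimit.

(2) A compact $R$-submodule of a vector module, or of $F_v\otimes\Lambda_v$
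with $v\in S$, is zero. An open $R$-submodule of $V\oplus\Lambda_R$, with
$V\in\sV$, contains $V$ and some $s\Lambda$, so it is everything.

(3) By (1) we may treat $\sV$ and $\sA_f$ separately, and $F_{\infty}$ is
semisimple. Let $A'\subseteq\Lambda_R$ be a closed submodule. Then
$\Lambda':=A'\cap\Lambda$ is a closed $\cO$-submodule of $\Lambda$, hence a
product of $\cO_v$-submodules $\Lambda'_v$. Since $\Delta$ acts injectively on
$\Lambda/\Lambda'\subseteq\Lambda_R/A'$, each $\Lambda_v/\Lambda'_v$ is
torsion-free, hence free. A choice of retractions $\Lambda_v\to\Lambda'_v$
gives a retraction of $\Lambda_R$ onto $\Delta^{-1}\Lambda'=A'$.
\end{proof}

\begin{lemma}\label{lem:filtration}
Every $X\in\LCA_R$ has submodules $X_1\subseteq X_2$ such that $X_1$ is
compact, $X_2$ is open, and $X_2/X_1$ is adelic.
\end{lemma}

\begin{proof}
As a topological group, $X=\R^n\times Y$, where $Y$ has a compact open subgroup
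$C_0$ \cite[Thm.~24.30]{HR79}. The union $B$ of all compact subgroups of $X$ is
an $R$-submodule of $X$ and an open subgroup of $Y$. The $\cO$-submodule
$C:=\cO C_0\subseteq B$ is compact, because $\cO$ is a finitely generated
group. Each $s\in\Delta$ acts on $B$ by a homeomorphism, so the groups
$s^{\pm1}C$ are compact and open in $Y$. Put
\[
X_1:=\bigcap_{s\in\Delta}sC,\qquad W:=\bigcup_{s\in\Delta}s^{-1}C,\qquad
X_2:=\R^n\times W .
\]
Then $X_1$ and $W$ are $R$-submodules. So is $X_2$, being the sum of $W$ and
the identity component of $X$. Clearly $X_1$ is compact and $X_2$ is open.

Let $\Lambda:=C/X_1$. The subgroups $s\Lambda$ are open in the compact group
$\Lambda$ and intersect in zero. So $\Lambda=\lim_s\Lambda/s\Lambda$, with
finite terms. The Chinese remainder theorem gives
$\Lambda=\prod_{v\in S}\Lambda_v$ with
$\Lambda_v=\lim_m\Lambda/\fp_v^m\Lambda$. As $\Lambda/\fp_v\Lambda$ is finite,
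$\Lambda_v$ is finitely generated over $\cO_v$. It is torsion-free, because
$\Delta$ acts injectively on $W/X_1$. Hence $\Lambda$ is a lattice and
$W/X_1=\Lambda_R$. Finally, in $X_2/X_1=\R^n\times\Lambda_R$ the factor $\R^n$
is the identity component, so it is a submodule as well.
\end{proof}

\begin{proposition}\label{prop:inj}
Adelic modules are injective objects of $\LCA_R$.
\end{proposition}

\begin{proof}
We must split a closed embedding $A\subseteq X$ with $A$ adelic. Choose
$X_1\subseteq X_2$ as above. Lemma~\ref{lem:adelic}(2) gives $A\subseteq X_2$
and $A\cap X_1=0$. The projection $X_2\to X_2/X_1$ has compact kernel, so it is
a closed map, and $A\to X_2/X_1$ is a closed embedding.
Lemma~\ref{lem:adelic}(3) now gives a continuous retraction $X_2\to A$. Being
an $F$-vector space, $A$ is injective as an abstract $R$-module, so the
retraction extends to $X$. The extension is continuous because $X_2$ is open.
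\end{proof}

\subsection{Compactly generated modules}

Let $\sG\subset\LCA_R$ consist of the objects that are generated, as
$R$-modules, by a compact subset. It contains all compact and all adelic
modules, and its discrete objects are the finitely generated modules.

\begin{lemma}\label{lem:square}
The category $\sG$ is closed under extensions, quotients and closed submodules,
and the following square is cartesian:
\[
\xymatrix@R=1.5pc{
K(\Mod_{R,fg})\ar[r]\ar[d] & K(\Mod_R)\ar[d]\\
K(\sG)\ar[r] & K(\LCA_R).}
\]
\end{lemma}

\begin{proof}
We use two observations. First, under an admissible epic each compact subset of
the target is the image of a compact subset of the source. Second, each compact
subset of any $X\in\LCA_R$ lies in an open submodule belonging to $\sG$: add a
compact neighbourhood of zero and take the span.

Closure under quotients is clear, and closure under extensions follows from the
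first observation. Let $X'$ be a closed submodule of $X\in\sG$. Choose a
compact neighbourhood of zero that generates $X$, and let $H$ be its
$\cO$-span. Then $H$ is a compactly generated open subgroup with
$X=\Delta^{-1}H$, so $X'=\Delta^{-1}(X'\cap H)$. Closed subgroups of compactly
generated locally compact abelian groups are compactly generated
\cite[Thm.~2.6]{Mos67}. Hence $X'\in\sG$.

The two observations also give conditions (1) and (2) of
Theorem~\ref{thm:schl}, both for $\sG\subset\LCA_R$ and for
$\Mod_{R,fg}\subset\Mod_R$. It remains to see that
\[
\Mod_R/\Mod_{R,fg}\longrightarrow\LCA_R/\sG
\]
is an equivalence of exact categories. Send $X\in\LCA_R$ to $X/H$, where
$H\in\sG$ is an open submodule. These $H$ form a directed set. Enlarging $H$
changes $X/H$ by a finitely generated module, and any map $X\to Y$ takes $H$
into such a submodule of $Y$. So we obtain a functor
$\LCA_R\to\Mod_R/\Mod_{R,fg}$. It kills $\sG$. It is exact, because an exact
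sequence $X'\hookrightarrow X\overset{q}{\twoheadrightarrow}X''$ yields the
exact sequence
$X'/(X'\cap H)\hookrightarrow X/H\twoheadrightarrow X''/q(H)$. The projections
$X\to X/H$ become natural isomorphisms in both quotient categories, so this
functor induces the required inverse.
\end{proof}

\begin{proposition}\label{prop:AG}
The map $K(\sA)\to K(\sG)$ is an equivalence, and $[R]=[\bA]$ in $K_0(\sG)$.
\end{proposition}

\begin{proof}
Let $\sI\subset\sG$ consist of the Pontryagin duals of discrete projective
$R$-modules. Discrete projective modules are projective in $\LCA_R$, so the
objects of $\sI$ are injective. So are those of $\sA$, by
Proposition~\ref{prop:inj}. Maps in $\Db(\sG)$ into a bounded complex of
injectives are computed by Hom-complexes. Hence $\Db(\sA)$ and $\Db(\sI)$ are
full subcategories of $\Db(\sG)$, and by Lemma~\ref{lem:adelic}(2) all maps
from the second to the first vanish.

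The two subcategories generate $\Db(\sG)$. Indeed, for $X\in\sG$,
Lemma~\ref{lem:filtration} gives a filtration with a compact, an adelic and a
finitely generated discrete piece. A compact module has a two-term resolution
by objects of $\sI$, since $R$ is hereditary. A finitely generated module has a
two-term resolution by objects $P\in\sP(R)$, and each such $P$ sits in an exact
sequence
\begin{equation}\label{eq:adele}
P\hookrightarrow P\otimes_R\bA\twoheadrightarrow P\otimes_R(\bA/R)
\end{equation}
with adelic middle term and compact right term.

This semiorthogonal decomposition gives $K(\sG)\simeq K(\sA)\oplus K(\sI)$, and
$K(\sI)=0$ because $\sI$ has countable products. In particular compact modules
have class zero in $K_0(\sG)$, so \eqref{eq:adele} gives $[R]=[\bA]$.
\end{proof}

\subsection{The main fiber sequence}

\begin{theorem}\label{thm:fiber}
There is a fiber sequence of $K(R)$-modules
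\[
K(R)\longrightarrow K(\sA_f)\longrightarrow K(\LCA^{\circ}_R),
\]
whose maps are induced by $P\mapsto P\otimes_R\bA_f$ and by
$\sA_f\subset\LCA_R$.
\end{theorem}

\begin{proof}
We have $K(\Mod_R)=0$ by the swindle and $K(\Mod_{R,fg})\simeq K(R)$ by
regularity. So Lemma~\ref{lem:square} and Proposition~\ref{prop:AG} give a
fiber sequence of $K(R)$-modules $K(R)\to K(\sA)\to K(\LCA_R)$, whose first map
sends $1$ to $[\bA]$. A module map out of $K(R)$ is determined up to homotopy
by the image of $1$. So this map is the one induced by $P\mapsto P\otimes_R\bA$.
Now divide the last two terms by $K(\sV)$, using \eqref{eq:circ} and
$\sA\simeq\sV\times\sA_f$.
\end{proof}

From now on we use Theorem~\ref{thm:fiber} to identify $LK(\LCA^{\circ}_R)$
with the $LK(R)$-module
\[
M_S:=L\cofib\bigl(K(R)\to K(\sA_f)\bigr).
\]
For a finite set $T$ this is
$M_T=\cofib\bigl(LK(\cO_T)\to\prod_{v\in T}LK(F_v)\bigr)$.

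\section{Varying the set of places}\label{sec:places}

\begin{lemma}\label{lem:product}
For any set of finite places $v\nmid p$, the map
$L\prod_vK(\cO_v)\to\prod_vLK(\cO_v)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $k_v$ be the residue field. By rigidity \cite{Gab92},
$K(\cO_v)/p\simeq K(k_v)/p$. By Quillen's computation, $K(k_v)^{\wedge}_p$ is
the connective cover of $LK(k_v)$; see \cite{Qui72} and \cite[\S2.2]{CL24}. So
the fiber $Y_v$ of $K(\cO_v)\to LK(\cO_v)$ has $\bpi_nY_v=0$ for all $n\geq0$.
The same then holds for $\prod_vY_v$, whence $L\prod_vY_v=0$. The claim
follows, as $\prod_vLK(\cO_v)$ is $K(1)$-local.
\end{proof}

\begin{proposition}\label{prop:limit}
There are $LK(\cO_T)$-linear maps $q_T\colon M_S\to M_T$ with the following
properties.
\begin{enumerate}
\item They are transitive for $T\subseteq T'\subseteq S$, and they commute with
the maps out of $LK(F_v)$ for $v\in T$.
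\item The fiber of $q_T$ is $L\prod_{v\in S\setminus T}K(\cO_v)$, which maps to
$M_S$ through the functor $\Lambda\mapsto\Lambda_R$.
\item They induce an equivalence $M_S\simeq\lim_TM_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $T\subseteq S'\subseteq S$, with $S'$ possibly infinite, consider the
$LK(\cO_T)$-module
\[
M(T,S'):=L\cofib\Bigl(K(\cO_T)\longrightarrow\prod_{v\in T}K(F_v)\times
\prod_{v\in S'\setminus T}K(\cO_v)\Bigr).
\]
It is covariant in $T$ by extension of scalars, and contravariant in $S'$ by
projection. We have $M(T,T)=M_T$. By Lemma~\ref{lem:adelic}(1), and since $K$
commutes with products and filtered colimits, $M_S$ is the $K(1)$-local colimit
of the $M(T,S)$.

Enlarging $T$ by a place $w\in S'\setminus T$ does not change $M(T,S')$.
Indeed, by Quillen's localization theorem \cite{Qui73}, the fibers of
$K(\cO_T)\to K(\cO_{T\cup\{w\}})$ and of $K(\cO_w)\to K(F_w)$ are the
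$K$-theories of the finitely generated $\fp_w$-power torsion modules over
$\cO_T$ and over $\cO_w$. Completion is an equivalence between these two
categories.

We may therefore define $q_T$ as
\[
M_S\overset{\sim}{\longleftarrow}M(T,S)\longrightarrow M(T,T)=M_T .
\]
Properties (1) and (2) are immediate. Under the equivalences
$M(S_p,S)\simeq M_S$ and $M(S_p,T)\simeq M_T$, the maps $q_T$ become the
projections $M(S_p,S)\to M(S_p,T)$. By Lemma~\ref{lem:product},
\[
M(S_p,S')\simeq\cofib\Bigl(LK(\cO[\tfrac1p])\longrightarrow
\prod_{v\in S_p}LK(F_v)\times\prod_{v\in S'\setminus S_p}LK(\cO_v)\Bigr),
\]
naturally in $S'$. A product is the limit of its finite subproducts, which
proves (3).
\end{proof}

\section{The trace map}\label{sec:trace}

\subsection{Descent spectral sequences}\label{sec:descent}

Fix $T$. Put $U:=\Spec\cO_T$, and let
$g\colon Z:=\coprod_{v\in T}\Spec F_v\to U$ be the natural map. For an \'etale
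hypersheaf of spectra $\cF$ on $U$, define
\[
\Gamma(\cF):=\Gamma(U,\cF),\qquad
\Gamma'(\cF):=\cofib\bigl(\Gamma(U,\cF)\to\Gamma(Z,g^*\cF)\bigr).
\]
These are exact functors. The transformation $\Gamma(U,-)\to\Gamma(Z,g^*-)$ is
lax monoidal, so there is a natural pairing
\begin{equation}\label{eq:cup}
\Gamma'(\cF)\otimes\Gamma(\cG)\longrightarrow\Gamma'(\cF\otimes\cG).
\end{equation}
For $N=\Z/p^k(j)=\mu_{p^k}^{\otimes j}$, the group $\pi_{-i}\Gamma'(N)$ is the
compactly supported cohomology $H^{i+1}_c(U,N)$ of \cite[II.2]{Mil06}. The
archimedean terms in that definition vanish because $p$ is odd. For such
sheaves \eqref{eq:cup} is the cup product. We can now state our two main
inputs.

\begin{theorem}[Artin--Verdier duality {\cite[II.2.6, II.3.1--3.3]{Mil06}}]
\label{thm:AV}
The groups $H^i(U,\Z/p^k(j))$ and $H^{i+1}_c(U,\Z/p^k(j))$ are finite, and they
vanish unless $0\leq i\leq2$. There are isomorphisms
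$H^3_c(U,\Z/p^k(1))\cong p^{-k}\Z/\Z$, compatible with increasing $k$, under
which the map from $H^2(F_v,\Z/p^k(1))$ is the Hasse invariant for every
$v\in T$. The cup product
\[
H^{i+1}_c(U,\Z/p(j))\times H^{2-i}(U,\Z/p(1-j))\longrightarrow
H^3_c(U,\Z/p(1))
\]
is a perfect pairing.
\end{theorem}

\begin{theorem}[Thomason {\cite[Thms.~3.1, 4.1]{Tho85}}; see also \cite{CM21}]
\label{thm:Thomason}
On the \'etale site of $X=U$ or $X=Z$, the functor $\cK_X:=LK(-)$ is a
hypersheaf of $E_{\infty}$-rings. The sheaf $\cK_X/p^k$ is the limit of its
Postnikov tower. Its homotopy sheaves are $\Z/p^k(j)$ in degree $2j$ and zero
in odd degrees. These identifications are compatible with pullback, with
products, and with increasing $k$.
\end{theorem}

Write $\cK:=\cK_U$. The ring map $g^*\cK\to\cK_Z$ is an equivalence modulo
$p^k$, as one sees on homotopy sheaves. Hence
\[
\Gamma(\cK/p^k)=LK(\cO_T)/p^k,\qquad\Gamma'(\cK/p^k)=M_T/p^k,
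\]
and \eqref{eq:cup} induces the action of $\bpi_*LK(\cO_T)$ on $\bpi_*M_T$.

For $\Phi=\Gamma$ or $\Gamma'$, let $\Fil^i\pi_n\Phi(\cK/p^k)$ be the image of
$\pi_n\Phi(\tau_{\geq n+i}(\cK/p^k))$. The associated descent spectral
sequences are concentrated in the columns $0\leq i\leq2$ and in even rows, so
they degenerate. Thus $\Fil^0$ is everything, $\Fil^3=0$, and
\begin{equation}\label{eq:gr}
\begin{aligned}
\gr^i\pi_n(LK(\cO_T)/p^k)&=H^i\bigl(U,\Z/p^k(\tfrac{n+i}2)\bigr),\\
\gr^i\pi_n(M_T/p^k)&=H^{i+1}_c\bigl(U,\Z/p^k(\tfrac{n+i}2)\bigr),
\end{aligned}
\end{equation}
where a half-integral twist means zero. In particular all these homotopy groups
are finite.

\subsection{The fundamental class}

The same filtration exists over each local field $F_v$, which has cohomological
dimension $2$. It gives $\Fil^2\bpi_0LK(F_v)=H^2(F_v,\Z/p(1))$. Let
$\epsilon_v$ be the element of this group with Hasse invariant $\frac1p$.

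\begin{lemma}\label{lem:class}
The image $\epsilon\in\bpi_0M_T$ of $\epsilon_v$ does not depend on $v\in T$.
It generates $\Fil^2\bpi_0M_T$, and its image in $\pi_0(M_T/p^{\infty})$ is
nonzero.
\end{lemma}

\begin{proof}
The map $\Gamma(Z,g^*-)\to\Gamma'$ respects the filtrations. By \eqref{eq:gr}
and Theorem~\ref{thm:AV}, we have $\Fil^2\pi_0(M_T/p^k)=p^{-k}\Z/\Z$, and
$\epsilon_v$ maps to $\frac1p$ for all $v\in T$ and all $k\geq1$.
\end{proof}

\begin{definition}\label{def:trace}
A \emph{trace map} on $M_S$ is a composite
\[
t\colon M_S\overset{q_{S_p}}{\longrightarrow}M_{S_p}
\overset{t_0}{\longrightarrow}\IZ\bS
\qquad\text{with}\qquad\bar t_0(\epsilon)\neq0 .
\]
\end{definition}

Trace maps exist by Lemma~\ref{lem:class}, because a nonzero element of an
abelian group is detected by a character. By Proposition~\ref{prop:limit}(1),
every trace map factors as $t=t_T\circ q_T$, where $t_T$ is the composite of
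$M_T\to M_{S_p}$ and $t_0$. Moreover $\bar t_T(\epsilon)\neq0$, as one sees by
representing $\epsilon$ at a place above $p$.

\section{Duality}\label{sec:duality}

Fix a trace map $t$.

\subsection{Finite sets of places}

\begin{proposition}\label{prop:finite}
For all $T$ and $n$, the pairing of finite groups
\[
\bpi_nM_T\times\bpi_{-n}LK(\cO_T)\longrightarrow\Q/\Z,\qquad
(x,y)\longmapsto\bar t_T(xy),
\]
is perfect.
\end{proposition}

\begin{proof}
Put $\cF:=\cK/p$. Since $\tau_{\geq a}\cF\otimes\tau_{\geq b}\cF$ is
$(a+b)$-connective, the product of $\cF$ lifts uniquely to a map
\[
\tau_{\geq a}\cF\otimes\tau_{\geq b}\cF\longrightarrow\tau_{\geq a+b}\cF .
\]
On the lowest homotopy sheaves this lift is the product
$\pi_a\cF\otimes\pi_b\cF\to\pi_{a+b}\cF$. By naturality of \eqref{eq:cup} it
follows that $\Fil^i\cdot\Fil^{i'}\subseteq\Fil^{i+i'}$, and that the induced
product on the graded pieces \eqref{eq:gr} is the cup product, up to sign.

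As $\Fil^3\bpi_0M_T=0$, our pairing vanishes on $\Fil^i\times\Fil^{3-i}$. On
$\gr^i\times\gr^{2-i}$ it is, up to sign, the cup product
\[
H^{i+1}_c\bigl(U,\Z/p(\tfrac{n+i}2)\bigr)\times
H^{2-i}\bigl(U,\Z/p(1-\tfrac{n+i}2)\bigr)\longrightarrow
H^3_c(U,\Z/p(1))=\Z/p\cdot\epsilon ,
\]
followed by $\bar t_T$. This is perfect by Theorem~\ref{thm:AV}, since
$\bar t_T(\epsilon)\neq0$. So the map
$\bpi_nM_T\to(\bpi_{-n}LK(\cO_T))^*$ respects finite filtrations and is
bijective on their graded pieces. Hence it is bijective.
\end{proof}

\subsection{Proof of the Duality Theorem}

The following statement contains Theorem~\ref{thmA}.

\begin{theorem}[Duality, precise form]\label{thm:main}
For every trace map $t$, the adjoint
\[
LK(\LCA^{\circ}_R)\longrightarrow\IZ LK(R)
\]
of the pairing \eqref{eq:pairing} is an equivalence. If $S$ is finite, the
other adjoint $LK(R)\to\IZ LK(\LCA^{\circ}_R)$ is an equivalence too.
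\end{theorem}

\begin{proof}
Since $q_T$ is $LK(\cO_T)$-linear and $t=t_T\circ q_T$, the square
\[
\xymatrix@C=5pc@R=1.6pc{
\bpi_nM_S\ar[r]^-{x\mapsto\bar t(x\cdot-)}\ar[d]_{q_T} &
(\bpi_{-n}LK(R))^*\ar[d]\\
\bpi_nM_T\ar[r]^-{x\mapsto\bar t_T(x\cdot-)} & (\bpi_{-n}LK(\cO_T))^*}
\]
commutes. The same square, with a finite set $T'\supseteq T$ in place of $S$,
shows that the bottom arrows form a map of inverse systems. They are bijective
by Proposition~\ref{prop:finite}.

The top left group is the limit of the bottom left groups. This follows from
Proposition~\ref{prop:limit}(3); there is no $\lim^1$ term, because the index
set is countable and the groups $\bpi_*M_T$ are finite. The top right group is
the limit of the bottom right groups, because $R=\colim_T\cO_T$ gives
$\bpi_*LK(R)=\colim_T\bpi_*LK(\cO_T)$. So the top arrow is bijective for all
$n$, and Lemma~\ref{lem:modp} gives the first claim.

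If $S$ is finite, take $T=S$ in Proposition~\ref{prop:finite}. A perfect
pairing of finite groups is perfect in both variables, so
Lemma~\ref{lem:modp} also applies with the two factors interchanged.
\end{proof}

\subsection{Consequences and complements}

Theorem~\ref{thmA} is now proved. We conclude by showing that
Theorem~\ref{thm:main} covers the particular trace used in \cite{Br23}. Fix a
trace map $t_{\Q}$ for $\Z[\frac1p]$. Let
$u\colon\LCA^{\circ}_R\to\LCA^{\circ}_{\Z[1/p]}$ be the forgetful functor, and
put $\Tr_{F,S}:=t_{\Q}\circ u$. The trace of \cite[\S7]{Br23} has this form,
with $t_{\Q}$ normalized by the Hasse invariant.

\begin{proposition}\label{prop:canonical}
The map $\Tr_{F,S}$ is a trace map in the sense of
Definition~\ref{def:trace}.
\end{proposition}

\begin{proof}
If $\Lambda$ is a lattice with $\Lambda_v=0$ for all $v\mid p$, then
$\Lambda\hookrightarrow\Lambda_R\twoheadrightarrow\Lambda_R/\Lambda$ is a
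functorial exact sequence in $\LCA_{\Z[1/p]}$. Its left term is compact and its
right term is discrete. By additivity and two swindles, $u$ vanishes on the
fiber of $q_{S_p}$ described in Proposition~\ref{prop:limit}(2). So $\Tr_{F,S}$
factors through $q_{S_p}$.

For any finite place $v$ of $F$, let
$\delta(F_v)\in\bpi_0LK(\LCA^{\circ}_{\Z[1/p]})$ be the image of $\epsilon_v$
under the functor that regards an $F_v$-vector space as a locally compact
$\Z[\frac1p]$-module. This class depends only on the local field $F_v$. It
remains to show that $\bar t_{\Q}(\delta(F_v))\neq0$ for $v\mid p$.

Any two finite places $v,w$ of $F$ lie in a finite set containing $S_p$.
Lemma~\ref{lem:class} for that set gives $\delta(F_v)=\delta(F_w)$. Choose $w$
above a prime $\ell$ that splits completely in $F$, so that $F_w=\Q_{\ell}$.
Using the same equality for the number field $\Q$, we get
$\delta(F_v)=\delta(\Q_{\ell})=\delta(\Q_p)=\epsilon$, on which $\bar t_{\Q}$
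is nonzero.
\end{proof}

\begin{corollary}
Let $F'/F$ be a finite extension and $S'$ the set of places above $S$. Put
$R':=\cO_{F',S'}$, and write $f^*$ and $f_*$ for extension and restriction of
scalars along $R\to R'$. The dualities defined by $\Tr_{F,S}$ and
$\Tr_{F',S'}$ interchange $f^*$ and $f_*$.
\end{corollary}

\begin{proof}
By definition $\Tr_{F',S'}=\Tr_{F,S}\circ f_*$. For locally compact modules
$X,X'$ and finitely generated projective modules $P,P'$, over $R$ and $R'$
respectively, there are natural isomorphisms
\[
f_*(X'\otimes_{R'}f^*P)\cong f_*X'\otimes_RP,\qquad
f_*(f^*X\otimes_{R'}P')\cong X\otimes_Rf_*P' .
\]
Applying $LK$ and then $\Tr_{F,S}$ shows that $f^*$ and $f_*$ are transposes of
each other under the pairings \eqref{eq:pairing}.
\end{proof}

\appendix

\section{The quotient by vector modules}\label{app}

In \cite{Br23} the category $\LCA^{\circ}_R$ is described both as a Verdier
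quotient and as a quotient of exact categories. To be independent of that
paper, we check that the two descriptions agree.

\begin{lemma}
The quotient $\sE$ of $\LCA_R$ by $\sV$ exists among exact categories, and
$\Db(\sE)$ is equivalent to $\mathcal{D}:=\Db(\LCA_R)/\Db(\sV)$.
\end{lemma}

\begin{proof}
Vector modules are injective, and hence also projective by Pontryagin duality.
Let $X,Y\in\LCA_R$. The formula for mapping spectra in a Verdier quotient
\cite[Thm.~I.3.3]{NS18} then reads
\[
\map_{\mathcal{D}}(X,Y)=\cofib\bigl(\colim_V\Hom(X,V)\to
\map_{\Db(\LCA_R)}(X,Y)\bigr).
\]
Here $V$ runs over the finitely generated $F_{\infty}$-submodules of
$\Hom(F_{\infty},Y)$, which map to $Y$ by evaluation at $1$. These maps
$V\to Y$ are injective, because $R$ is dense in $F_{\infty}$. So in
$\mathcal{D}$ the negative Ext-groups between $X$ and $Y$ vanish, the positive
ones are unchanged, and $\Hom(X,Y)$ is divided by the maps that factor through
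a vector module.

Hence the essential image $\sE$ of $\LCA_R$ in $\mathcal{D}$ is an ordinary
category, namely the additive quotient by $\sV$. It is closed under extensions
in $\mathcal{D}$. It is therefore an exact category, and its exact sequences
are, up to isomorphism, the images of those of $\LCA_R$. Thus $\sE$ has the
universal property of the quotient.

Exact functors from an exact category to a stable $\infty$-category extend
uniquely to $\Db$ \cite[\S7.4]{BCKW}. This gives functors
$\Db(\sE)\rightleftarrows\mathcal{D}$ compatible with the functors from
$\LCA_R$. By the universal properties they are mutually inverse.
\end{proof}

\begin{thebibliography}{BCKW}

\bibitem[AB19]{AB19}
P.~Arndt and O.~Braunling, \emph{On the automorphic side of the $K$-theoretic
Artin symbol}, Selecta Math. (N.S.) \textbf{25} (2019), Art.~38.

\bibitem[BCKW]{BCKW}
U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges, \emph{Controlled objects
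in left-exact $\infty$-categories and the Novikov conjecture},
arXiv:1911.02338.

\bibitem[BGT13]{BGT13}
A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of
higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[BGT14]{BGT14}
A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{Uniqueness of the multiplicative
cyclotomic trace}, Adv. Math. \textbf{260} (2014), 191--232.

\bibitem[BHR21]{BHR21}
O.~Braunling, R.~Henrard and A.-C.~van Roosmalen, \emph{A non-commutative
analogue of Clausen's view on the id\`ele class group}, arXiv:2109.04331.

\bibitem[BM20]{BM20}
A.~Blumberg and M.~Mandell, \emph{$K$-theoretic Tate--Poitou duality and the
fiber of the cyclotomic trace}, Invent. Math. \textbf{221} (2020), 397--419.

\bibitem[Bou79]{Bou79}
A.~K.~Bousfield, \emph{The localization of spectra with respect to homology},
Topology \textbf{18} (1979), 257--281.

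\bibitem[Bra23]{Br23}
O.~Braunling, \emph{Local compactness as the $K(1)$-local dual of finite
generation}, arXiv:2301.05943.

\bibitem[Bra25]{Br25}
O.~Braunling, \emph{$K$-theoretic Poitou--Tate duality in higher dimensions:
proper case}, arXiv:2504.14153.

\bibitem[Car95]{Car95}
G.~Carlsson, \emph{On the algebraic $K$-theory of infinite product categories},
$K$-Theory \textbf{9} (1995), 305--322.

\bibitem[Cho25]{Cho25}
M.~Cho, \emph{$K$-theoretic Tate--Poitou duality at prime 2}, arXiv:2501.03460.

\bibitem[CL24]{CL24}
S.~Carmeli and K.~Luecke, \emph{The spectrum of units of algebraic $K$-theory},
arXiv:2410.10126.

\bibitem[Cla13]{Cla13}
D.~Clausen, \emph{Arithmetic duality in algebraic $K$-theory}, Ph.D. thesis,
MIT, 2013.

\bibitem[Cla17]{Cla17}
D.~Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[Cla26]{Cla26}
D.~Clausen, \emph{Weil--Moore anima}, arXiv:2605.11950.

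\bibitem[CM21]{CM21}
D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent.
Math. \textbf{225} (2021), 981--1076.

\bibitem[Gab92]{Gab92}
O.~Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs},
Contemp. Math. \textbf{126} (1992), 59--70.

\bibitem[HR79]{HR79}
E.~Hewitt and K.~Ross, \emph{Abstract harmonic analysis, Vol.~I}, 2nd ed.,
Springer, 1979.

\bibitem[KW20]{KW20}
D.~Kasprowski and C.~Winges, \emph{Shortening binary complexes and
commutativity of $K$-theory with infinite products}, Trans. Amer. Math. Soc.
Ser.~B \textbf{7} (2020), 1--23.

\bibitem[Mil06]{Mil06}
J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Mos67]{Mos67}
M.~Moskowitz, \emph{Homological algebra in locally compact abelian groups},
Trans. Amer. Math. Soc. \textbf{127} (1967), 361--404.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math.
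\textbf{221} (2018), 203--409.

\bibitem[Qui72]{Qui72}
D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups
over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory.~I}, Lecture Notes in Math.,
vol.~341, Springer, 1973, 85--147.

\bibitem[Sch04]{Sch04}
M.~Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology
\textbf{43} (2004), 1089--1103.

\bibitem[Tho85]{Tho85}
R.~W.~Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{18} (1985), 437--552.

\end{thebibliography}

\end{document}
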